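\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{P2|pmtn,in\textup{-}tree,r_j,p_j=1|\sum C_j}
\newcommand{\job}[4]{\draw (#1,#3) rectangle (#2,#3+0.6);
  \node at ({(#1+#2)/2},#3+0.3) {#4};}
\newcommand{\tick}[2]{\draw (#1,0) -- (#1,-0.12) node[below] {\small #2};}

\begin{document}

\title{A Short Proof of Normality in Two-Processor Preemptive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Coffman, Dereniowski and Kubiak proved that $n$ unit jobs with integer release dates and in-tree precedence constraints always have a preemptive two-processor schedule that minimizes total completion time and is \emph{normal}. This means that the $i$-th interval between consecutive starts and completions has a length that is a multiple of $2^{-i}$, and that the work done in it on each job is a multiple of $2^{-i-1}$.

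We give a short, self-contained proof of this theorem. We break ties among optimal schedules by two fixed rules and show that the schedule so selected is already normal. The same argument shows that every start, preemption, resumption and completion in this schedule occurs at a multiple of $2^{-\lfloor n/3\rfloor}$, and that it has at most $3(n-1)/2$ preemptions.
\end{abstract}

\section{Introduction}

This paper concerns the shape of optimal solutions to the problem $\prob$. Here $n$ jobs of unit length, with integer release dates and in-tree precedence constraints, are to be scheduled preemptively on two processors so as to minimize the sum of their completion times. Without preemption the problem can be solved in polynomial time, even for arbitrary precedence constraints. Coffman and Graham \cite{CG} settled the case of equal release dates, and Baptiste and Timkovsky \cite{BT04} and Coffman, Dereniowski and Kubiak \cite{CDK} the general case. With preemption, polynomial algorithms are known when there are no precedence constraints \cite{HL}, when the release dates are equal \cite{CST}, and when the jobs form out-trees \cite{BT01}. For in-trees with release dates we know of neither a polynomial algorithm nor a hardness proof.

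One obstacle is that time may have to be divided very finely. Sauer and Stone \cite{SS} studied how short the \emph{shifts} of an optimal preemptive schedule must be, a shift being an interval between consecutive changes in the set of running jobs. Baptiste et al.\ \cite{BCKQSS} and Coffman, Ng and Timkovsky \cite{CNT} obtained bounds for wide classes of problems from linear programming formulations. For our problem, the instances in \cite{CNT} require shifts as short as $2^{-(n-1)/3}$; see the discussion in \cite{CCDK}.

Chen, Coffman, Dereniowski and Kubiak \cite{CCDK} proved that halving is the only subdivision ever needed: every instance has an optimal schedule that is \emph{normal}, in the sense recalled in Section~\ref{sec:prelim}. They deduced that all times in the schedule may be taken to be multiples of $2^{-2n}$. Their proof is a long analysis of schedule transformations, and it is the only one we know of.

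We give a much shorter proof. It relies on no earlier result except the fact that a feasible, bounded linear program with rational data has a rational optimum. It also replaces $2^{-2n}$ by $2^{-\lfloor n/3\rfloor}$, which for $n\equiv1\pmod 3$ equals the bound from \cite{CNT}.

\section{Approach and results: An overview}

Three independent jobs can complete at times $1,1,2$, or at times $1,\frac32,\frac32$ if two of them share a processor. The sums are equal. Our first tie-breaking rule prefers the second schedule: among optimal schedules, we make the last completion as early as possible, then the second last, and so on. The second rule moves work on early-finishing jobs to the front. A schedule selected by these rules is called \emph{canonical}. Section~\ref{sec:canonical} derives two exchange lemmas for such schedules.

A new denominator can appear only at a \emph{split}, a time $x$ at which a running job gives way to a waiting one. After a split, the processors complete jobs in turn, at times congruent to $-x$ and $x$ modulo the grid used so far. We show in Section~\ref{sec:chains} that if $x$ is off that grid, then this \emph{alternating chain} can end only when two jobs complete together. Hence $2x$ lies on the grid, and Theorem~\ref{thm:main} follows. The argument needs to know that a previously interrupted job cannot break the alternation. This is proved in Section~\ref{sec:A}, by a descent backwards in time.

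This two-part plan is due to Chen et al.\ \cite{CCDK}. So are alternating chains, the idea of pushing them, and the idea of excluding the obstruction (an \emph{A-configuration}) by exchanging two earlier sequences of jobs. The operation in Lemma~\ref{lem:order} is the reduction of Baptiste et al.\ \cite{BBCDKS}, and our second rule is a variant of their potential function.

The simplification comes from the choice of schedule. In \cite{CCDK} one takes an optimal schedule whose first abnormal block is as late as possible and transforms it repeatedly. One must then track that block and the A-configurations through the transformations, and extending a chain by one job takes an iterative procedure. Here the time pattern of the schedule is fixed once. Every modification either gives an immediate contradiction or merely permutes the jobs within that pattern.

\section{Optimal, normal and canonical schedules}
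\label{sec:canonical}

\subsection{Preliminaries}
\label{sec:prelim}

An instance consists of $n$ jobs of length one, each with a nonnegative integer release date, and a precedence order $\prec$ in which every job has at most one immediate successor. Two jobs are \emph{independent} if neither precedes the other. The successors of a job form a chain, so
\begin{equation}\label{eq:tree}
\text{no job precedes two independent jobs.}
\end{equation}
This is the only property of in-trees that we use.

A \emph{schedule} gives each job a finite union of time intervals, of total length one, in which the job \emph{runs}. At most two jobs run at a time, and no job runs before its release date or before all its predecessors have completed. In particular, jobs that run together are independent. A schedule is \emph{optimal} if it minimizes the sum of completion times. A \emph{breakpoint} is a time at which some job starts, is preempted, resumes or completes. A job can be kept on one processor between its own breakpoints, so we need not name the processors. We ignore isolated instants: \emph{just before $t$} and \emph{just after $t$} refer to sufficiently short open intervals ending or beginning at $t$.

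We number the jobs in order of completion, with ties in any order, and identify each job with its number. Thus a job may be \emph{below} or \emph{above} another. Let $X_j$ be the set of times at which $j$ runs, and let $S_j$ and $C_j$ be its start and completion times, so that $C_1\le\dots\le C_n$. Let $\rho_j$ be the maximum of the release date of $j$ and the completion times of its predecessors. Job $j$ is \emph{available} between $\rho_j$ and $C_j$, and it \emph{waits} when it is available but not running.

The \emph{events} $0=e_1<\dots<e_q$ are the time $0$ and all start and completion times. The $i$-th \emph{block} is $[e_i,e_{i+1}]$. Following \cite{CCDK}, a schedule is \emph{normal} if, for each $i$, the length of the $i$-th block is a multiple of $2^{-i}$ and the work done in it on each job is a multiple of $2^{-i-1}$.

\subsection{Canonical schedules}

The \emph{profile} of a schedule is the vector $(\sum_j C_j,\,C_n,\,C_{n-1},\dots,C_1)$. Profiles are compared lexicographically.

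\begin{lemma}\label{lem:exist}
There is a schedule of smallest profile whose breakpoints are rational.
\end{lemma}

\begin{proof}
Fix a linear order in which the $n$ release dates and the $n$ completion times are to occur. It determines which jobs are available in each interval between consecutive points. Take as variables the completion times and, for each interval and each set of one or two jobs available in it, the time for which exactly that set runs. Require that the order is respected, that these times fit into their intervals, and that each job receives one unit. This defines a rational polyhedron.

Every schedule gives a point in one of these finitely many polyhedra. Conversely, every point gives a schedule in which no job completes later than its variable says. On each polyhedron the entries of the profile are nonnegative linear functions, so minimizing them one after another leads to a rational point. The best of these points gives the required schedule.
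\end{proof}

Fix $N$ such that some schedule of smallest profile has all its breakpoints in $\frac1N\Z$, and call the intervals between consecutive points of $\frac1N\Z$ \emph{slots}. There are finitely many such schedules. One of them, together with a numbering in order of completion, is \emph{canonical} if it maximizes
\[
\Psi=\sum_{j=1}^n j\int_{X_j}t\,dt
\]
among them. From now on we consider a canonical schedule. It is optimal by definition.

The profile and $\Psi$ depend only on the sets $X_1,\dots,X_n$. If we redistribute the jobs of the instance over these sets and the result is feasible, then it is again canonical. We call such a redistribution a \emph{renaming}; after it, $j$ denotes the job that now occupies $X_j$.

Throughout, $\eps>0$ is much smaller than $1/N$. A feasible modification of the schedule is an \emph{improvement} if, for some $\ell\ge1$,
\begin{itemize}[itemsep=0pt]
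\item it advances the completion of $\ell$ jobs by $\eps$;
\item it delays the completion of at most $\ell$ jobs, each by $\eps$; and
\item the delayed jobs still complete before the time $C$ at which the last advanced job used to complete.
\end{itemize}
An improvement does not increase $\sum_j C_j$. The number of jobs that complete at time $t$ or later does not increase for $t\ge C$, and it decreases for $t=C$. So an improvement lowers the profile, and we have the following.

\begin{observation}\label{obs:improve}
A canonical schedule admits no improvement.
\end{observation}

\subsection{Properties of canonical schedules}

\begin{lemma}\label{lem:wait}
Suppose that job $i$ waits at time $t$.
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
\item Two jobs run at time $t$.
\item If a job $j>i$ runs at time $t$, then after $t$ job $j$ runs whenever $i$ does. In particular, $j$ runs just before $C_i$.
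\item Some job below $i$ runs at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise we could move the last piece of $i$ to time $t$.

(ii) Suppose that $i$ runs without $j$ in a later slot. Exchange the two jobs between that slot and the slot of $t$. As $C_i\le C_j$, neither job completes later than before. By optimality the completion times are unchanged, but $\Psi$ has increased.

(iii) Otherwise, by (i) and (ii), two other jobs would run with $i$ just before $C_i$.
\end{proof}

Let $i<j$. Suppose that these two jobs are rescheduled in the processor time they occupy, respecting their release dates and predecessors, so that $j$ completes by $C_i$ and $i$ completes by $C_j$. This may create a conflict between $i$ and its successors. We call $i$ and $j$ \emph{exchangeable} if, after any such rescheduling, the other jobs can be renamed so that the schedule is feasible. In particular, they are exchangeable if no job starts in $[C_i,C_j)$.

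\begin{lemma}\label{lem:order}
If $i<j$ are exchangeable, then $S_i\le S_j$. If, in addition, $j$ does not run just before $C_i$, then $i$ runs at every time before $C_i$ at which $j$ runs.
\end{lemma}

\begin{proof}
Suppose that $S_j<S_i$. Let $E$ be the set of slots in which exactly one of the two jobs runs. As the jobs have equal length, each owns half of $E$. Give the earlier half of $E$ to $j$ and the later half to $i$, and leave their common slots alone. Neither job starts earlier than before, $j$ completes by $C_i$, and $i$ completes by $C_j$. Make the schedule feasible by renaming other jobs, and let the two jobs swap numbers. By optimality, the times $C_1,\dots,C_n$ are unchanged. The set numbered $i$ now contains the earlier half of $E$, whereas before it missed the first slot of $E$. So $\Psi$ has increased, a contradiction.

Hence, if $j$ runs without $i$ at a time before $C_i$, then $i$ waits at that time. By Lemma~\ref{lem:wait}(ii), $j$ then runs just before $C_i$.
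\end{proof}

\section{A-configurations}
\label{sec:A}

We use the following variant of a notion from \cite{CCDK}. Jobs $a$ and $b=a+1$ form an \emph{A-configuration} if
\begin{itemize}[itemsep=0pt]
\item $b$ does not run just before $C_a$;
\item no job starts in $[C_a,C_b)$; and
\item $S_b<C_h<C_a$ for some job $h$.
\end{itemize}
This definition involves only the sets $X_j$, so it is not affected by renaming.

\begin{proposition}\label{pro:A}
A canonical schedule has no A-configuration.
\end{proposition}

If we could move a little work from $b$ to $a$ at an early stage, then $b$ could recover it just before $C_a$, and $a$ would complete sooner at no cost to $b$. The proof looks backwards in time for a place to begin this transfer. Each time it fails, it finds two more jobs that start one time unit earlier.

\subsection*{Proof of Proposition~\ref{pro:A}}

Suppose that there is an A-configuration, and choose one with $a$ smallest. Let $\beta=S_b$, and let $T$ be the least integer greater than $\beta$. By Lemma~\ref{lem:order}, both $a$ and $b$ run just after $\beta$. By Lemma~\ref{lem:wait}(iii), no job below $a$ is available just after $\beta$. Nor does one become available in $(\beta,T)$: this interval contains no release date, so the first job to do so would have a predecessor, also below $a$, that was available just before. It follows that $h$, and hence $a$, completes after $T$. By Lemma~\ref{lem:wait}(iii) again, $a$ runs throughout $[\beta,T]$.

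Let $\beta-\alpha$ be the work done on $a$ before time $\beta$. Then $T-\alpha$ is the work done on $a$ before time $T$, which is less than one. Therefore
\begin{equation}\label{eq:phase}
T-1<\alpha\le\beta<T .
\end{equation}

We construct a \emph{ladder} of pairs $(u_i,v_i)$ with $v_i=u_i+1$, called \emph{rungs}, such that $(u_0,v_0)=(a,b)$ and the following holds for every $i\ge0$ (see Figure~\ref{fig:ladder}).
\begin{itemize}
\item[(L$_i$)] Job $u_i$ starts, and $u_{i+1}$ completes, at time $\alpha-i$. Job $v_i$ starts, and $v_{i+1}$ completes, at time $\beta-i$. Job $v_{i+1}$ runs without interruption from just before $\alpha-i$ until $\beta-i$.
\end{itemize}
Since no job starts before time $0$, this will be a contradiction.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.25cm]
\job{0}{1.5}{0.6}{$u_2$}\job{1.5}{3.9}{0.6}{$u_1$}\job{3.9}{5.5}{0.6}{$a$}
\job{0.8}{2.3}{0}{$v_2$}\job{2.3}{4.7}{0}{$v_1$}\job{4.7}{5.5}{0}{$b$}
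\node at (6.85,0.6) {$\cdots$};
\job{8.2}{9}{0.6}{$a$}\job{9}{10.6}{0.6}{$b$}
\draw (0,0) -- (10.6,0);
\tick{1.5}{$\alpha-1$}\tick{2.3}{$\beta-1$}\tick{3.9}{$\alpha$}
\tick{4.7}{$\beta$}\tick{5.5}{$T$}\tick{9}{$C_a$}\tick{10.6}{$C_b$}
\end{tikzpicture}
\caption{The ladder when (L$_0$) and (L$_1$) hold}
\label{fig:ladder}
\end{figure}

Assume (L$_j$) for all $j<i$, and write $u=u_i$ and $v=v_i$. Let $\tau=\beta$ if $i=0$, and otherwise let $\tau$ be the beginning of the last slot of $u$. In both cases $u$ and $v$ run just after $\tau$, and by time $\tau$ they have received $\tau-(\alpha-i)$ and $\tau-(\beta-i)$ units of work, respectively. Let $s\le\tau$ be the earliest time such that $u$ runs throughout $[s,\tau]$. Then
\begin{equation}\label{eq:s}
S_u\le\alpha-i\le s,\qquad S_v\le\beta-i,\qquad \tau<s+1 .
\end{equation}
By \eqref{eq:phase}, both $u$ and $v$ are released before $\alpha-i$. Let $1,\dots,k$ be the jobs completed by time $\tau$. They include all predecessors of $u$ and $v$.

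\begin{claim}\label{cl:rename}
Whichever of the two jobs $u,v$ is made to complete by $C_u$, with the other completing by $C_v$, the jobs within each of the rungs $i-1,\dots,0$ can be renamed so that no conflict with a successor remains and $v_{j+1}\nprec u_j$ for all $j<i$. In particular, $u$ and $v$ are exchangeable.
\end{claim}

\begin{proof}
For $i=0$ this holds because no job starts in $[C_a,C_b)$. Let $i\ge1$, and treat $j=i-1,\dots,0$ in turn. By \eqref{eq:tree}, the job now called $v_{j+1}$ precedes at most one job of rung $j$. Name the two jobs of that rung so that it does not precede $u_j$. Both are released before $\alpha-j$, by \eqref{eq:phase}. Their predecessors complete by $\beta-j$, and only $v_{j+1}$ can complete in $(\alpha-j,\beta-j]$. So rung $j$ is feasible.

Now consider successors outside the ladder. Those of $a$ and $b$ start no earlier than $C_b$. Those of the other rungs start after $\beta$, because the ladder occupies both processors from $\tau$ until just after $\beta$.
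\end{proof}

By Lemma~\ref{lem:order}, $S_u\le S_v$. If $\rho_v<\rho_u$, then both jobs are available from time $S_u$, so they can trade places by Claim~\ref{cl:rename}. We may therefore assume that
\begin{equation}\label{eq:wlog}
\rho_u\le\rho_v\qquad\text{and}\qquad v_{j+1}\nprec u_j\ \text{ for all } j<i .
\end{equation}

\begin{claim}\label{cl:who}
Whenever $u$ or $v$ waits before time $\tau$, the running jobs belong to $\{1,\dots,k,u,v\}$. Consequently, if $C_k\ge s$, then $v$ runs from $C_k$ until after $\tau$.
\end{claim}

\begin{proof}
Suppose that another job $g$ runs at such a time. Then $g$ waits just after $\tau$, when $u$ and $v$ run. Lemma~\ref{lem:wait}(iii) gives $g>u$, and so $g>v$. But then $g$ runs just after $\tau$ by Lemma~\ref{lem:wait}(ii), a contradiction.

If $C_k\ge s$, then $v$ is available from time $C_k$. It cannot wait between $C_k$ and $\tau$, since only $u$ could be running then, contrary to Lemma~\ref{lem:wait}(i).
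\end{proof}

\begin{claim}\label{cl:two}
At most two jobs complete in $[s,\tau]$.
\end{claim}

\begin{proof}
Suppose that $k-2$, $k-1$ and $k$ all do. At most two jobs complete at time $s$. No two complete simultaneously in $(s,\tau]$, because $u$ occupies one processor. Hence $C_{k-1}<C_k$. By \eqref{eq:s}, $S_k\le\tau-1<s$. By Lemma~\ref{lem:wait}(iii), $k$ does not wait after $C_{k-1}$. So the jobs running in $[C_{k-1},C_k)$ are $k$ and $u$.

If $C_{k-1}>s$, then $S_k<s\le C_{k-2}<C_{k-1}$, and the jobs running just before $C_{k-1}$ are $k-1$ and $u$. Thus $k-1$ and $k$ form an A-configuration, contrary to the choice of $a$.

Hence $C_{k-2}=C_{k-1}=s$. Each $g\in\{k-2,k-1\}$ is exchangeable with $k$. Indeed, making $g$ complete at $C_k$ causes a conflict only if $g\prec u$. In that case $S_v\ge S_u=s$, so $S_v\ge C_k$. Also $g\nprec v$ by \eqref{eq:tree}, so all predecessors of $v$ now complete by time $s$. The conflict therefore disappears if we let $u$ and $v$ trade places and apply Claim~\ref{cl:rename}. Since $k$ does not run just before $s$, Lemma~\ref{lem:order} says that both $k-2$ and $k-1$ run with $k$ just after $S_k$. This is impossible.
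\end{proof}

\begin{claim}\label{cl:nowait}
Job $u$ does not wait just before $s$.
\end{claim}

\begin{proof}
Suppose that it does. By Claims~\ref{cl:who} and~\ref{cl:two}, the two jobs running then are among $k-1$, $k$ and $v$. If $v$ is one of them, transfer the interval $[s-\eps,s]$ from $v$ to $u$. Otherwise $k$ is one of them. Then $k\nprec u$, and by Claim~\ref{cl:who} the jobs running just after $C_k$ are $u$ and $v$. In this case transfer $[s-\eps,s]$ from $k$ to $u$, and $[C_k,C_k+\eps]$ from $v$ to $k$. In both cases $u$ has gained $\eps$ units of work and $v$ has lost $\eps$.

Pass this difference along the ladder. For $j=i-1,\dots,0$, move the changeover from $u_{j+1}$ to $u_j$ earlier by $\eps$, and the changeover from $v_{j+1}$ to $v_j$ later by $\eps$. Release dates are respected by \eqref{eq:phase}, and precedence constraints by \eqref{eq:wlog}. Now $a$ has gained $\eps$ and $b$ has lost $\eps$. Since $b$ does not run just before $C_a$, we can finish by transferring $[C_a-\eps,C_a]$ from $a$ to $b$.

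The $i+1$ jobs $u_i,\dots,u_0$ are advanced. Only $v_i,\dots,v_1$ and possibly $k$ are delayed, and they complete by $\beta+\eps<C_a$. This is an improvement, contrary to Observation~\ref{obs:improve}.
\end{proof}

We can now prove (L$_i$). By Claim~\ref{cl:nowait}, $u$ is not available before $s$, so \eqref{eq:s} and \eqref{eq:wlog} give
\[
\alpha-i=s=S_u=\rho_u\le\rho_v\le S_v\le\beta-i .
\]
By \eqref{eq:phase}, neither $\rho_u$ nor $\rho_v$ is an integer. So they are the completion times of a predecessor of $u$ and of a predecessor of $v$. These two jobs are distinct by \eqref{eq:tree}, and by Claim~\ref{cl:two} they are $k-1$ and $k$. Thus $C_{k-1}=\alpha-i$ and $C_k=\rho_v$. By Claim~\ref{cl:who}, $v$ runs throughout $[C_k,\tau]$, so the work it has received by time $\tau$ shows that $C_k=S_v=\beta-i$.

It remains to check that $k$ runs from just before $s$ until $C_k$. This is trivial if $C_k=s$, so let $C_k>s$. Job $k$ starts before $s$, because $\beta-\alpha<1$. Suppose that it waits just before $s$, or later. A job below $k$ running at that time can only be $k-1$, by Claim~\ref{cl:two}. A job above $k$ running at that time also runs just before $C_k$, by Lemma~\ref{lem:wait}(ii), so it can only be $u$. But $k-1$ and $u$ never run together, which contradicts Lemma~\ref{lem:wait}(i).

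Hence (L$_i$) holds with $(u_{i+1},v_{i+1})=(k-1,k)$. This completes the induction and the proof of Proposition~\ref{pro:A}. \qed

\section{Alternating chains}
\label{sec:chains}

\subsection{Splits and the chains they start}

A \emph{split} is a time $x$ such that some job $b$ runs just before $x$ and waits just after it, while some job $c$ waits just before $x$ and runs just after it. Every breakpoint that is neither an integer nor a completion time is a split. Indeed, the set of available jobs does not change at such a time, so by Lemma~\ref{lem:wait}(i) the number of running jobs does not change either.

\begin{lemma}\label{lem:split}
Let $x$ be a split, with $b$ and $c$ as above, and let $h=b-1$. Then $b<c$ and $x<C_h<C_b$. The running jobs are $h,b$ just before $x$, then $h,c$ throughout $[x,C_h]$, and then $b,c$ throughout $[C_h,C_b]$.
\end{lemma}

\begin{proof}
If $c<b$, then Lemma~\ref{lem:wait}(ii), applied just before $x$, would make $b$ run just after $x$. So $b<c$, and the same lemma, applied just after $x$, shows that from then on $c$ runs whenever $b$ does.

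Let $G$ be the set of jobs other than $b$ and $c$ that run in $(x,C_b)$. It is nonempty, since $b$ waits just after $x$. After $x$, job $b$ never runs together with a job of $G$, as $c$ would make a third. So each $g\in G$ runs at a time when $b$ waits, and does not run just before $C_b$. Hence $g<b$ by Lemma~\ref{lem:wait}(ii), and $C_g<C_b$. It follows that $h=b-1$ is the largest job in $G$. Only $b$ and $c$ can run in $[C_h,C_b)$, so both do, and no job starts there.

As $b$ does not run just before $C_h$, Proposition~\ref{pro:A} shows that no job completes in $(S_b,C_h)$. Since $S_b<x$, every $g\in G$ completes at $C_h$, and so is exchangeable with $b$. By Lemma~\ref{lem:order}, each $g\in G$ runs whenever $b$ runs before $C_h$. Applying this just before $x$, we see that $G=\{h\}$ and that $h$ runs then. Finally, $b$ waits throughout $(x,C_h)$, so the two jobs running there are $h$ and $c$.
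\end{proof}

An \emph{alternating chain} from the split $x$ is a sequence of jobs $(d_0,\dots,d_{l+1})$, with $l\ge1$ and $(d_0,d_1,d_2)=(h,b,c)$, such that
\begin{itemize}[itemsep=0pt]
\item the completion times $t_0,\dots,t_l$ of $d_0,\dots,d_l$ are strictly increasing; and
\item $d_j$ and $d_{j+1}$ are the two jobs running throughout $[t_{j-1},t_j]$, for $1\le j\le l$.
\end{itemize}
See Figure~\ref{fig:chain}. The chain is \emph{closed} if $d_{l+1}$ also completes at $t_l$, and \emph{open} otherwise. By Lemma~\ref{lem:split}, $(h,b,c)$ is an alternating chain.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.4cm]
\job{0}{2.4}{0.6}{$d_0=h$}\job{2.4}{3.4}{0.6}{$d_1=b$}
\job{3.4}{5.8}{0.6}{$d_3$}
\job{0.2}{1.6}{0}{$b$}\job{1.6}{4}{0}{$d_2=c$}\job{4}{6.4}{0}{$d_4$}
\draw (0,0) -- (7,0);
\tick{1.6}{$x$}\tick{2.4}{$t_0$}\tick{3.4}{$t_1$}\tick{4}{$t_2$}\tick{5.8}{$t_3$}
\end{tikzpicture}
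\caption{A split and an open alternating chain with $l=3$}
\label{fig:chain}
\end{figure}

\begin{lemma}\label{lem:phases}
Suppose that all breakpoints before $x$ lie in $\Lambda=2^{-m}\Z$, where $m\ge0$. Then $t_j\equiv(-1)^jx\pmod\Lambda$ for $1\le j\le l$. If the chain is closed, then $2x\in\Lambda$.
\end{lemma}

\begin{proof}
For each job, the right endpoints of its intervals, minus the left endpoints, sum to $1$. All endpoints before $x$ lie in $\Lambda$. For $h$ the only other endpoint is $t_0$, so $t_0\equiv0$. For $b$ the others are the left endpoint $t_0$ and the right endpoints $x$ and $t_1$, so $t_1\equiv-x$. For $c$ they are $x$ and $t_2$, so $t_2\equiv x$. For $d_j$ with $j\ge3$ they are $t_{j-2}$ and $t_j$, so $t_j\equiv t_{j-2}$. If the chain is closed, this also applies to $j=l+1$ with $t_{l+1}=t_l$, and then $x\equiv-x$.
\end{proof}

\subsection{Pushing a chain}

Consider an open chain in which none of $t_1,\dots,t_l$ is an integer, and put $t=t_l$ and $U=d_{l+1}$. Both $b$ and $c$ are available on both sides of $x$, so we can move the split by $\eps$ in either direction. Then $t_1,t_3,\dots$ move by $\eps$ one way and $t_2,t_4,\dots$ move the other way, with each $d_{j+2}$ still taking over from $d_j$. No release date is crossed. No precedence constraint within the chain is violated, because $d_j$ is the only job that completes at $t_j$. This gives two \emph{pushes}, each of which leaves something to be settled at time $t$.
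\begin{enumerate}[label=(P\arabic*)]
\item Among $d_1,\dots,d_l$, the jobs $d_l,d_{l-2},\dots$ are advanced and the others are delayed. A processor is free in $[t-\eps,t]$, and $U$ has lost $\eps$ units of work.
\item Among $d_1,\dots,d_l$, the jobs $d_l,d_{l-2},\dots$ are delayed and the others are advanced. Job $U$ has gained $\eps$ units of work, so it is advanced too. Job $d_l$ needs a processor in $[t,t+\eps]$.
\end{enumerate}
In either push, at least as many jobs are advanced as are delayed, and the last of these jobs is advanced. So a push is an improvement whenever the missing work can be supplied without delaying any other completion.

\subsection{Extending a chain, and the main theorem}

\begin{proposition}\label{pro:extend}
An open alternating chain in which none of $t_1,\dots,t_l$ is an integer can be extended by one job.
\end{proposition}

Before proving the proposition, we derive the main result from it.

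\begin{theorem}\label{thm:main}
Every instance of $\prob$ has a normal optimal schedule. More precisely, in a canonical schedule every breakpoint in the first $i$ blocks is a multiple of $2^{-i}$, for each $i$, and every breakpoint is a multiple of $2^{-\lfloor n/3\rfloor}$.
\end{theorem}

\begin{proof}
Scan the breakpoints in increasing order, maintaining an integer $m$, initially $0$, such that all breakpoints seen so far lie in $\Lambda=2^{-m}\Z$. Suppose that the next breakpoint $x$ is not in $\Lambda$. It is not an integer. It is not a completion time either, since a job has length one and all its other endpoints are earlier breakpoints. So $x$ is a split.

Take a longest alternating chain from $x$. By Lemma~\ref{lem:phases}, none of $t_1,\dots,t_l$ is an integer. By Proposition~\ref{pro:extend} the chain is closed, so $2x\in\Lambda$. Thus it suffices to increase $m$ by one.

The interval $(x,t_l]$ contains no split, and the $l+2\ge3$ jobs of the chain complete in it. Hence each increase of $m$ is followed by at least three completions before any further increase. It follows that $m\le\lfloor n/3\rfloor$ throughout, and that $m$ increases at most once in each interval $(e_i,e_{i+1}]$. So all breakpoints up to $e_{i+1}$ are multiples of $2^{-i}$. The same is then true of the length of the $i$-th block and of the work done in it on each job, so the schedule is normal.
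\end{proof}

\begin{corollary}\label{cor:preemptions}
A canonical schedule has at most $3(n-1)/2$ preemptions.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:wait}(i), whenever jobs are preempted, at least as many jobs start or resume. If one of them resumes, then this time is a split, and by Lemma~\ref{lem:split} only one job is preempted. Otherwise we charge the preemptions to the starts. The first start is not charged, so there are at most $n-1$ such charges. By Lemma~\ref{lem:split}, two jobs complete between consecutive splits and three after the last one. So there are at most $(n-1)/2$ splits.
\end{proof}

\subsection*{Proof of Proposition~\ref{pro:extend}}

Put $t=t_l$ and $U=d_{l+1}$ as before. Some job $W\ne U$ runs just after $t$, since otherwise (P2) would be an improvement. We show in three steps that $W$ extends the chain.

\paragraph{Step 1: After $t$, job $W$ never runs while $U$ waits.}
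Otherwise apply (P1) and let $W$ use the free processor in $[t-\eps,t]$. This is feasible because $t$ is not an integer and $d_l$ is the only job that completed at $t$. Then transfer a piece of length $\eps$ from $W$ to $U$, at a time when $W$ runs and $U$ waits. The result is an improvement.

\medskip
In particular, both $U$ and $W$ run just after $t$. Let $p=\min\{U,W\}$.

\paragraph{Step 2: Both $U$ and $W$ run throughout $[t,C_p]$.}
Otherwise, by Lemma~\ref{lem:wait}(i), some third job runs in $(t,C_p)$. Let $g$ be the largest such job. By Step~1, $W$ waits whenever $g$ runs in this interval. There are three cases.
\begin{itemize}
\item Suppose that $g>p=W$. Then just before $C_W$ job $g$ runs by Lemma~\ref{lem:wait}(ii), and $U$ runs by Step~1. Together with $W$ this makes three running jobs.
\item Suppose that $g>p=U$. Apply (P2), and let $d_l$ take $[t,t+\eps]$ from $W$. Both $W$ and $g$ are available just before $C_U$, and one of them is not running then. Give it the interval $[C_U-\eps,C_U]$, which $U$ no longer needs. If that job is $g$, also transfer a piece of length $\eps$ from $g$ to $W$, at a time when $g$ runs and $W$ waits. The result is an improvement.
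\item Suppose that $g<p$. A job starting in $[C_g,C_p)$ would be a third job above $g$, so there is none. By Lemma~\ref{lem:order}, $S_g\le S_p\le t$. Hence $g$ waits just after $t$, while $U$ and $W$ run. This contradicts Lemma~\ref{lem:wait}(iii).
\end{itemize}

\paragraph{Step 3: $p=U$.}
Otherwise $W=d_l+1$, by Step~2. Job $U$ runs throughout $[t_{l-1},C_W]$, so this interval has length at most one. Job $W$ does not run in $[t_{l-1},t]$, so it must have started before $t_{l-1}$. Thus $W$ does not run just before $t$, no job starts in $[t,C_W)$, and $d_{l-1}$ completes in $(S_W,t)$. This says that $d_l$ and $W$ form an A-configuration, contrary to Proposition~\ref{pro:A}.

\medskip
Hence $U$ and $W$ run throughout $[t,C_U]$, and $(d_0,\dots,d_{l+1},W)$ is an alternating chain. \qed

\section{Summary}

Two tie-breaking rules suffice to single out a normal optimal schedule for $\prob$. In that schedule the time grid is refined only by halving, and each halving uses up at least three jobs. This gives the normality theorem of \cite{CCDK}, the grid size $2^{-\lfloor n/3\rfloor}$, and a bound of $3(n-1)/2$ on the number of preemptions.

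The in-tree assumption enters only through \eqref{eq:tree}, and only in the proof of Proposition~\ref{pro:A}. Two questions raised in \cite{CCDK} are not settled here: whether normality holds for arbitrary precedence constraints, and whether the problem can be solved in polynomial time.

\end{document}
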